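# The full large deviation principle for partially hyperbolic endomorphisms with one-dimensional center

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full level-2 large deviation principle for $C^1$ partially hyperbolic local diffeomorphisms with one-dimensional center, a minimal stable foliation, and at least one invariant measure with positive center exponent. It holds, with the same rate function, for volume and for SRB measures of bounded density. No specification property or tail estimate is assumed, and the rate function can be non-convex. For centers of any dimension, we remove the non-lacunarity hypothesis and the tail term from the upper bound of Cruz, Ferreira and Varandas.

## 1. Introduction

### 1.1 Previous results

Cruz, Ferreira and Varandas [CFV, Theorem A] consider a transitive attractor of a $C^{1+\alpha}$ local diffeomorphism with a contracting bundle dominated by a non-uniformly expanded cone field (their hypotheses (H1)–(H4)). They assume that the SRB measure $\mu$ has density bounded away from $0$ and $\infty$, and that hyperbolic times are non-lacunar. They show that $\mu$ is weak Gibbs. For a continuous $\psi$ and a closed interval $F$, their proof bounds the upper exponential rate of $\mu\{S_n\psi/n\in F\}$ by
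$$\inf_{\beta>0}\max\Big\{\mathcal E_\mu(\beta),\ \beta+\sup_{\int\psi\,d\nu\in F}\Big(h(\nu)-\int\Gamma_\nu\,d\nu\Big)\Big\}.\tag{1}$$
Here $\Gamma_\nu$ is the volume growth along the cone. The term $\mathcal E_\mu(\beta)$ is a tail rate of the first hyperbolic time, and vanishes unless that tail is exponential.

The other relevant results are the following.

- The full large deviation principle (LDP) holds for uniformly hyperbolic systems [OP, Ki, Yo], including Axiom A endomorphisms [LQZ].
- For non-uniformly hyperbolic systems there are bounds involving tails [AP, Va], local principles and decay estimates from towers [MN, RY, AMM], and an LDP under conditions on the shape of a tower [Ch].
- For partially hyperbolic systems there are upper bounds for volume [CYZ], for equilibrium states of Mañé diffeomorphisms [CFT], and for equilibrium states of certain endomorphisms [Li].
- In dimension one, Chung, Rivera-Letelier and Takahasi [CRT] prove the full LDP for topologically exact multimodal maps, with a convex rate function. Without exactness it can fail [TT].

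I know of no earlier full LDP for volume or SRB measures covering the class in Theorem B below.

### 1.2 Setting

Let $f$ be a $C^1$ local diffeomorphism of a compact Riemannian manifold $M$. Let $U\neq\emptyset$ be open, put $X=\overline U$, and assume $f(X)\subset U$. Put $\Lambda=\bigcap_n f^n(X)$.

Let $\mathcal P$ be the space of probability measures on $X$, with the Wasserstein distance for the Riemannian distance truncated at $1$. Its balls $\mathcal B(\nu,\eta)$ are convex. Let $\mathcal M\subset\mathcal P$ be the set of invariant measures. Write $h(\nu)$ for entropy, $\lambda^+(\nu)$ for the integrated sum of the positive Lyapunov exponents, and
$$\mathsf e_n(x)=\frac1n\sum_{j<n}\delta_{f^jx},\qquad \operatorname{co}(A)=\|A^{-1}\|^{-1}.$$

In the next two hypotheses, the inequalities are required for some continuous Euclidean norms. The bundles $E^s$ and $TM/E^{cs}$ may be zero.

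**(PH)** There is a continuous invariant bundle $E^s$ over $X$, of codimension $d\ge1$. The maps $A^s,A^{cu}$ induced by $Df$ on $E^s$ and $TM/E^s$ satisfy $\|A^s_x\|<\min\{1,\operatorname{co}(A^{cu}_x)\}$.

**(PH1)** In addition, there is a continuous invariant bundle $E^{cs}\supset E^s$ with $\dim E^{cs}/E^s=1$. The maps $A^c,A^u$ induced on $E^{cs}/E^s$ and $TM/E^{cs}$ satisfy
$$\|A^s_x\|<\min\{1,|A^c_x|\},\qquad \operatorname{co}(A^u_x)>\max\{1,|A^c_x|\}.$$

Put $\varphi=\log|\det A^{cu}|$. Under (PH1), put $\varphi^c=\log|A^c|$ and $\varphi^u=\log|\det A^u|$, and normalize volumes so that $\varphi=\varphi^c+\varphi^u$. We also use:

**(Min)** For each $x\in X$, the set of $z\in U$ with $f^kz\in W^s_{\rm loc}(f^lx)$ for some $k,l\ge0$ is dense in $U$.

**(Exp)** Some $\nu\in\mathcal M$ has $\int\varphi^c\,d\nu>0$.

Condition (Min) holds if $U=M$ and the strong stable foliation is minimal. It also holds if $E^s=0$ and $f$ is topologically exact.

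**Reference measures.** Let $\mathcal C$ be a continuous field of closed cones meeting $E^s$ only at $0$. A *plaque* is a small $d$-dimensional $C^1$ submanifold $D\subset X$ such that $\exp_y^{-1}z\in\mathcal C(y)$ for all $y,z\in D$. For $m\in\mathcal P$, consider the following conditions, each for some $\mathcal C$ and all Borel sets $A$.

**(Up)** $m(A)\le \text{const}\cdot\sup_D\operatorname{Leb}_D(A)$, where $D$ ranges over plaques.

**(Low)** For some $c,r>0$, $m(A)\ge c\inf_D\operatorname{Leb}_D(A)$, where $D$ ranges over the embedded $d$-discs in $X$ of radius $r$ tangent to $\mathcal C$.

Normalized volume on $U$ satisfies both conditions, by Fubini's theorem.

**Relation to [CFV].** Under (H1)–(H4), the cocycle $A^{cu}/\|A^s\|$ is uniformly expanding when $E^s\ne0$. So (PH) holds in an adapted norm, after shrinking $U$. Subspaces in the cone project to $TM/E^s$ with bounded distortion, so $\int\Gamma_\nu\,d\nu=\int\varphi\,d\nu$.

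The SRB measure is an average of conditional measures on pieces of local unstable manifolds. These pieces contain discs on which the densities are continuous and positive [CFV, §5.2]. Hence $\mu$ always satisfies (Low), and the upper bound on the densities assumed in [CFV] gives (Up). Under (PH1), $\mu$ itself gives (Exp).

### 1.3 Results

**Theorem A (any center dimension).** *Assume (PH), and let $m$ satisfy (Up). For every closed convex $\mathcal K\subset\mathcal P$,*
$$\limsup_{n\to\infty}\frac1n\log m\{\mathsf e_n\in\mathcal K\}\le\sup_{\nu\in\mathcal K\cap\mathcal M}\Big(h(\nu)-\int\varphi\,d\nu\Big).$$
*Both conclusions of [CFV, Theorem A] hold without non-lacunarity and without the lower density bound, and $\mathcal E_\mu(\beta)$ can be deleted from (1).*

This is a short argument in the spirit of [Yo, CYZ]. The main result is the next one. Let $J$ be the lower semicontinuous envelope of the function equal to $\lambda^+-h$ on $\mathcal M$ and to $+\infty$ elsewhere.

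**Theorem B (full LDP).** *Assume (PH1), (Min) and (Exp). There is a lower semicontinuous $I:\mathcal P\to[0,\infty]$ such that, for every $m$ satisfying (Up) and (Low), every open $\mathcal O\subset\mathcal P$ and every closed $\mathcal K\subset\mathcal P$,*
$$\liminf_n\frac1n\log m\{\mathsf e_n\in\mathcal O\}\ge-\inf_{\mathcal O}I,\qquad \limsup_n\frac1n\log m\{\mathsf e_n\in\mathcal K\}\le-\inf_{\mathcal K}I.$$
*Moreover:*

*(a) $I\ge J$. If $\nu$ is ergodic, or if the center exponent is positive $\nu$-a.e., then $I(\nu)=\lambda^+(\nu)-h(\nu)$.*

*(b) For every continuous $\psi$,*
$$\lim_n\frac1n\log\int e^{S_n\psi}dm=\sup_{\nu\in\mathcal M}\Big(h(\nu)-\lambda^+(\nu)+\int\psi\,d\nu\Big).$$

*(c) Suppose also that every local strong unstable manifold of a backward orbit in $\Lambda$ has forward orbit dense in $\Lambda$. Then $I=J$.*

By the contraction principle, every continuous observable then satisfies a full LDP.

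Under (PH1) and (Min), Theorem B applies to the SRB measure of [CFV]. It also applies to volume for every $C^1$ partially hyperbolic diffeomorphism with one-dimensional center, minimal strong stable foliation and a center-expanding periodic point; adapted norms exist by [Go]. This class contains open sets of non-hyperbolic diffeomorphisms [BDU]. I do not claim a full LDP for higher-dimensional centers.

**Theorem C.** *There are smooth, topologically exact endomorphisms of $\mathbb T^2$ satisfying (H1)–(H4) with $E^s=0$, and the hypotheses of Theorem B, of each of the following kinds.*

*(i) The SRB density is bounded away from $0$ and $\infty$, and $I$ is not convex. Also $I(\nu)>\int\varphi\,d\nu-h(\nu)$ for some ergodic $\nu$, so the rate in [CFV] is not the true one.*

*(ii) The SRB measure violates the upper bounds of Theorems A and B. Thus (Up) cannot be dropped.*

**Method.** We turn a deviation at one large time $n$ into a deviation of the same exponential cost at every much larger time. A step of this kind is done with horseshoes in [CRT]. Here orbit segments cannot be freely concatenated. We cut each segment into *wide* intervals, which can be concatenated, and boundedly many *loops*, which can be repeated in place. The proof also borrows the ideas of fake foliations [BW], hyperbolic times [ABV], and trapping in the center direction [Cr].

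We use the following consequence of Misiurewicz's proof of the variational principle [Wa, Theorem 9.10]. Let $\mathcal K$ be closed and convex, and let $E_n$ be $(n,\rho)$-separated sets with $\mathsf e_n(E_n)\subset\mathcal K$. Then, for continuous $\psi$,
$$\limsup_n\frac1n\log\sum_{x\in E_n}e^{S_n\psi(x)}\le\sup_{\nu\in\mathcal K\cap\mathcal M}\Big(h(\nu)+\int\psi\,d\nu\Big).\tag{2}$$
Indeed, the measure constructed in that proof is a limit of convex combinations of the $\mathsf e_n(x)$, $x\in E_n$.

## 2. Charts

Assume (PH1) and fix a small $\varepsilon>0$. Constants denoted by $C$ do not depend on $\varepsilon$ or on later choices. Constants $C_\varepsilon$ may depend on the charts and the reference measure.

Choose continuous complements with $TM=E^s\oplus F^c\oplus F^u$ and $E^{cs}=E^s\oplus F^c$. Then $Df$ is block triangular, with diagonal $A=(A^s,A^c,A^u)$. Multiply the norms on $E^s$ and $F^c$ by $\theta^2$ and $\theta$, and put
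$$|v|=\max\{|v^s|,|v^c|,|v^u|\}.$$
Then $\|Df-A\|=O(\theta)$. Extend this norm continuously to $TM$. Distances and Bowen balls $B(x,n,\rho)$ refer to its length metric.

For $*\in\{s,cs,cu,u\}$, the $*$-cone of slope $a$ consists of the vectors whose other components have norm at most $a|v^*|$. Let $K^*$ be the cone of slope $1/2$. A *$*$-graph* is the graph of a globally defined $\frac12$-Lipschitz function of $v^*$. Take $\theta$ so small that the cone fields of the reference measures under consideration lie in the $cu$-cone of slope $1/4$.

Cutting off the nonlinear part gives diffeomorphisms $F_x:T_xM\to T_{fx}M$ that equal $\exp_{fx}^{-1}\circ f\circ\exp_x$ on a ball of uniform radius. By decreasing $\theta$ and that radius, we make $\operatorname{Lip}(F_x-A_x)$ as small as we like.

The usual cone estimates then hold, with constants $\kappa<1<\Theta$ independent of $\varepsilon$. Here $\Theta$ bounds $\operatorname{Lip}F_x^{\pm1}$ and $e^{|\varphi^c|+3\varepsilon}$.

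**(G1)** Put $a=v-w$ and $a'=F_xv-F_xw$. If $a$ lies in $K^u$ or $K^{cu}$, so does $a'$. If $a'$ lies in $K^s$ or $K^{cs}$, so does $a$. Moreover,
$$\begin{aligned}|a'|&\ge\kappa^{-1}|a|&&\text{if }a\in K^u,\\ |a'|&\ge e^{\varphi^c(x)-\varepsilon}|a|&&\text{if }a\in K^{cu},\\ |a'|&\le e^{\varphi^c(x)+\varepsilon}|a|&&\text{if }a'\in K^{cs},\\ |a'|&\le\kappa\min\{1,e^{\varphi^c(x)-3\varepsilon}\}|a|&&\text{if }a'\in K^s.\end{aligned}$$

**(G2)** $F_x$ preserves the classes of $u$- and $cu$-graphs, and $F_x^{-1}$ preserves those of $s$- and $cs$-graphs. A $u$-graph meets a $cs$-graph in exactly one point. The same holds for a $cu$-graph and an $s$-graph.

**(G3)** If $(a,b)$ lies in $K^u\times K^{cs}$ or in $K^{cu}\times K^s$, then $\max\{|a|,|b|\}\le2|a+b|$. On $K^{cs}\cap K^{cu}$ we have $|a|=|a^c|$.

For $*\in\{u,cu\}$, a *$*$-disc* is a compact intrinsic ball in an immersed $C^1$ submanifold of $X$, of the corresponding dimension, tangent to the $*$-cone of slope $1/4$. These cone fields are also forward invariant.

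Fix $r_1>0$ so small that the following hold at distances up to a large multiple of $r_1$: the charts are $2$-bi-Lipschitz, $F_x$ represents $f$, Riemannian distances are at most $\varepsilon$, and $\varphi,\varphi^c,\varphi^u$ vary by at most $\varepsilon$. Decreasing $r_1$, we have for $r\le r_1$:

**(G4)** In a chart at a nearby point, a $*$-disc of radius $r$ contains the part of a $*$-graph lying over the ball of radius $r/2$ about its center.

**(G5)** The image of a $u$-disc of radius $r$ centered at $y$ contains one of radius $r/\kappa$ centered at $fy$. For $cu$-discs, the new radius is $e^{\varphi^c(y)-2\varepsilon}r$.

We also use the standard properties of the local stable manifolds $W^s_r(x)$. They are tangent to $E^s$, depend continuously on $x$, and satisfy $fW^s_r(x)\subset W^s_{\kappa r}(fx)$. If $z\in W^s_r(x)$, then $W^s_r(z)\subset W^s_{2r}(x)$.

Under (PH) alone, the same construction with two blocks gives the invariance of the $cu$-cones. Theorem A needs nothing more.

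## 3. Volume estimates and Theorem A

Under (PH1), put
$$G_n(x)=\max_{0\le k\le n}S_k\varphi^c(x),\qquad w_n(x)=e^{-S_n\varphi^u(x)-G_n(x)}.$$

**Lemma 1.** *Let $\rho,\delta>0$ be small. For all $x\in X$ and $n\ge1$:*

*(a) Under (PH) and (Up), $m(B(x,n,\rho))\le C_\varepsilon e^{\varepsilon n-S_n\varphi(x)}$.*

*(b) Under (PH1) and (Up), $m(B(x,n,\rho))\le C_\varepsilon e^{2\varepsilon n}w_n(x)$.*

*(c) Under (PH1), a $cu$-disc $D$ of radius $\delta$ centered at $x$ satisfies*
$$\operatorname{Leb}_D(B(x,n,\delta))\ge C_\varepsilon^{-1}\delta^de^{-3\varepsilon n}w_n(x).$$

*Proof.* Let $D$ be a plaque. For $y\in D\cap B(x,n,\rho)$, let $\Phi(y)$ be the $cu$-coordinate of $f^ny$ in the chart at $f^nx$. Differences of such points lie in $K^{cu}$ and stay there, so $\Phi$ is injective.

The tangent spaces also stay in the cone. Hence the Jacobian of $\Phi$ at $y$ equals $e^{S_n\varphi(y)}$ up to a factor $C_\varepsilon$. We also have $|S_n\varphi(y)-S_n\varphi(x)|\le\varepsilon n$. The image of $\Phi$ is bounded, and (a) follows.

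Suppose two of these points have the same $u$-coordinate at time $n$. Then their difference lies in $K^{cs}$ at all earlier times. Apply (G1) starting at a time that realizes $G_n(x)$. At time $n$, the difference is at most a constant times $e^{S_n\varphi^c(x)-G_n(x)+\varepsilon n}$. Fubini's theorem in the image of $\Phi$ gives (b).

For (c), let $\mathcal G$ be the $cu$-graph through $0$ given by (G4). Its slices $\{v^c=t\}$ are $u$-graphs. By (G2), each slice contains exactly one point $v(t,\omega)$ whose $u$-coordinate at time $n$ is $\omega$.

At times $0,\dots,n$, the iterates of $v(0,\omega)$ lie in $K^u$ and have norm at most $|\omega|$. The differences between the iterates of $v(t,\omega)$ and $v(t',\omega)$ lie in $K^{cs}\cap K^{cu}$. So $v(t,\omega)$ represents a point of $D\cap B(x,n,\delta)$ whenever
$$|\omega|\le\delta/8,\qquad |t|\le(\delta/8)e^{-G_n(x)-\varepsilon n}.$$
For each such $\omega$, the final $c$-coordinates fill an interval of length at least $(\delta/4)e^{S_n\varphi^c(x)-G_n(x)-2\varepsilon n}$. Fubini's theorem and the Jacobian estimate give (c). ∎

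**Proof of Theorem A.** Cover $\{\mathsf e_n\in\mathcal K\}$ by the Bowen balls around a maximal $(n,\rho)$-separated subset. Apply Lemma 1(a) and (2) with $\psi=-\varphi$, and let $\varepsilon\to0$. Taking $\mathcal K=\{\nu:\int\psi\,d\nu\in F\}$ for an observable $\psi$ gives (1) without the tail term.

For the SRB measure, Lemma 1(a) and the Brin–Katok formula [BK] give $h(\mu)\ge\int\varphi\,d\mu$. Its $d$ exponents on $TM/E^s$ are positive, so Ruelle's inequality gives equality. The Brin–Katok and Birkhoff theorems now yield
$$\lim_{\rho\to0}\limsup_n\frac1n\big|\log\mu(B(x,n,\rho))+S_n\varphi(x)\big|=0\quad\text{for }\mu\text{-a.e. }x.$$
This is the weak Gibbs property of [CFV]. ∎

## 4. Connecting discs

In §§4–7 we assume (PH1), (Min) and (Exp). By (Exp), there is a point $y_*$ such that $S_t\varphi^c(y_*)/t$ converges to some $\chi>0$. We take $3\varepsilon<\chi$.

**Lemma 2.** *(a) For every $r\le r_1$ there is $N$ with the following property. For every $cu$-disc $D$ of radius $r$ and every $x\in X$, there are $k,l\le N$ and a point $z$ in the concentric disc of radius $r/2$ such that $f^kz\in W^s_r(f^lx)$.*

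*(b) For every small $\delta$ there is $N$ with the following property. For every $cu$-disc $D$ of radius $\delta/100$ and every $x\in X$, there are $k,l\le N$ such that $f^kD$ contains a $cu$-disc of radius $100\delta$ centered within $\delta$ of $f^lx$.*

*Proof.* (a) Cover $X$ by finitely many small open sets $V$, each meeting $U$. By transversality, we may require that if $V$ contains the center of $D$ and $z'\in V\cap U$, then $W^s_{r/2}(z')$ meets the concentric half-disc.

By (Min), for each $x$ and $V$ there are $k,l$ such that $f^k(V\cap U)$ meets $W^s_{r/4}(f^lx)$. The set $f^k(V\cap U)$ is open, so it meets $W^s_{r/2}(f^lx')$ for all $x'$ near $x$. Compactness bounds $k$ and $l$. Sliding the resulting point $z'\in V\cap U$ along its stable manifold gives $z$.

(b) First apply (a) with target $y_*$. This gives a disc centered on $W^s_{\delta/100}(f^ly_*)$, with $l$ bounded and radius bounded below in terms of $\delta$. By (G5), its images contain discs whose radii satisfy
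$$R_{t+1}\ge\min\{r_1,\ e^{\varphi^c(f^ty_*)-3\varepsilon}R_t\}.$$
The sequence $S_t\varphi^c(y_*)-3\varepsilon t$ tends to infinity. At a sufficiently late record time of this sequence, independent of $D$, the radius is $r_1$.

Now apply (a) with radius $r_1$ and target $x$. We get a disc centered on $W^s_{r_1}(f^lx)$, of a radius $r_2\le r_1$ that is independent of $\delta$. After $t$ more steps we have a disc of radius
$$R'_t=r_2\prod_{i<t}\min\{1,e^{\varphi^c(f^{l+i}x)-3\varepsilon}\},$$
centered within $s_t=4r_1\kappa^tR'_t/r_2$ of $f^{l+t}x$.

Fix $t_0$ with $4r_1\kappa^{t_0}/r_2\le1/(100\Theta)$, and suppose $100\delta\le r_2\Theta^{-t_0}$. Let $t\ge t_0$ be the first time with $s_t\le\delta$; it is bounded in terms of $\delta$. If $t=t_0$, then $R'_t\ge100\delta$. Otherwise $R'_t\ge R'_{t-1}/\Theta\ge100s_{t-1}>100\delta$. ∎

## 5. The structure of an orbit segment

Constants are chosen in the following order. Take $\rho$ small, and then $\delta\le\rho/1000$ small. Take $N$ as in Lemma 2(b) and in Lemma 2(a) with $r=\delta/100$, large enough that $14\kappa^N\le1/2$. Next take a large integer $L$, specified in §6. The constants $\sigma,\sigma',\sigma'',Q,j_0$ introduced below depend on $L$. Finally, $n$ is large.

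### 5.1 Center coordinates

Fix $x\in X$, write $x_j=f^jx$, and iterate the maps $F_{x_j}$ over the times $0\le j\le2n$. Define:

- $P_j$, the preimage at time $j$ of the plane $\{v^u=0\}$ at time $2n$;
- the *leaves*, the preimages of the translates of $E^s$ at time $2n$;
- $\gamma_j$, the intersection of $P_j$ with the image of the plane $\{v^s=0\}$ at time $0$.

By (G2), $P_j$ is a $cs$-graph and is a union of leaves, which are $s$-graphs. Projection along leaves gives a map $\pi:P_j\to\gamma_j$ that commutes with the dynamics.

By (G3) and the contraction mapping theorem, the coordinate $v^c$ identifies $\gamma_j$ isometrically with $\mathbb R$. With suitable orientations, the induced maps $g_j:\mathbb R\to\mathbb R$ are increasing and fix $0$. Their difference quotients lie between $e^{\varphi^c(x_j)-\varepsilon}$ and $e^{\varphi^c(x_j)+\varepsilon}$.

The next lemma is well known for diffeomorphisms [CY].

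**Lemma 3.** *Entropy is upper semicontinuous on $\mathcal M$.*

*Proof.* Let $(v_j)$ represent the orbit of a point of $B(x,n,\rho)$. Let $w_0$ be the intersection of $v_0+F^u$ with $P_0$, and let $w_j$ be its iterates. By (G3), for $j<n$,
$$|v_j-w_j|,\ |w_j|\le4\rho,\qquad |w_j-\pi w_j|,\ |\pi w_j|\le8\rho.$$
Then (G1) gives $|v_j-\pi w_j|\le8\rho(\kappa^j+\kappa^{n-1-j})$.

The $g_j$ are monotone, so the sequences $(\pi w_j)_{j<n}$ have only $O(n)$ itineraries through any fixed partition of $[-8\rho,8\rho]$ into intervals. Boundedly many initial and final times contribute a constant factor. Hence, for every $\rho'>0$, $B(x,n,\rho)$ is covered by $O(n)$ Bowen balls of radius $\rho'$. Thus $f|_X$ is entropy-expansive, and this implies upper semicontinuity [Mi]. ∎

### 5.2 Wide intervals

An integer interval $[i,j]\subset[0,n-1]$ is **wide** if one of the points $\pm\delta\in\gamma_j$ has all its backward iterates in $[-2\delta,2\delta]$ at the times in $[i,j]$. Terminal subintervals of a wide interval are wide. A wide interval is **long** if $j-i\ge L$. A time in $[0,n-1]$ is **free** if it belongs to no long wide interval.

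**Lemma 4.** *Let $[i,j]$ be wide, with $j-i\ge N$. Let $D$ be a $cu$-disc of radius $100\delta$ centered within $\delta$ of $x_i$. Then a subset of $D$ is mapped by $f^{j-i}$ onto a $cu$-disc of radius $\delta/100$, and its orbits stay within $20\delta$ of $x_i,\dots,x_j$.*

*Proof.* By (G4), $D$ contains the part over $\{|v^{cu}|\le40\delta\}$ of a $cu$-graph $\mathcal G_i$. The height of this graph over $0$ is at most $3\delta$. Let $\mathcal G_l$ be its images, and put $\gamma'_l=\mathcal G_l\cap P_l$. Sliding along leaves is a homeomorphism $\gamma_l\to\gamma'_l$, because at time $2n$ it preserves $v^c$.

Take a point of $\gamma_i$ of norm at most $2\delta$, and let $s$ be the distance by which it slides. The slope bounds give
$$s\le\delta+3\delta+\tfrac12(2\delta+s/2),$$
so $s\le7\delta$. At time $l$, the distance is at most $7\delta\kappa^{l-i}$.

The arc from $0$ to the chosen point $\pm\delta\in\gamma_j$ therefore slides to an arc $\alpha\subset\gamma'_j$ of length at least $\delta/2$. The backward iterates of $\alpha$, down to time $i$, have norm at most $9\delta$.

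Let $p$ be the midpoint of $\alpha$, and take $v\in\mathcal G_j$ with $|v-p|\le\delta/16$. The point $v$ lies on the image of a slice $\mathcal G_i\cap\{v^c=\text{const}\}$. This image is a $u$-graph, so it meets $P_j$ at a point $w\in\gamma'_j$. By (G3), both $|v-w|$ and $|w-p|$ are at most $\delta/8$. Thus $w\in\alpha$.

By (G1), the backward iterates of $v$ have norm at most $10\delta$. They therefore form a true orbit starting in $D$. These points $v$ cover a $cu$-disc of radius $\delta/100$ centered at $p$. ∎

### 5.3 Jumps at free times

Put $\sigma=\delta/(2L\Theta^{2L})$. The next lemma shows that small errors made at free times never accumulate.

**Lemma 5.** *Let $t_0=0$ and $t_{l+1}=g_l(t_l+\xi_l)$, where $|\xi_l|\le\sigma$ and $\xi_l=0$ unless $l$ is free. Then $|t_j|<\delta$ for all $j<n$.*

*Proof.* We use induction on $j$. By symmetry, it suffices to prove $t_j<\delta$. Let $(u_l)_{l\le j}$ be the backward orbit of $u_j=\delta$. Let $i\ge0$ be minimal such that $u_l\le2\delta$ on $[i,j]$. Then $[i,j]$ is wide, and either $i=0$ or $u_{i-1}>2\delta$.

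Suppose $j-i\ge L$. Then there are no jumps in $[i,j]$. If $i=0$, then $t_j=0$. Otherwise $t_{i-1}+\xi_{i-1}<2\delta<u_{i-1}$, and monotonicity gives $t_j<u_j$.

Suppose $j-i<L$, and put $i'=\max\{i-1,0\}$. Pull $t_j$ back to time $i'$ by the maps $g_l^{-1}$, obtaining $t'$. At most $L$ jumps are involved, so
$$|t'-t_{i'}|\le L\Theta^L\sigma=\tfrac12\delta\Theta^{-L}.$$
If $i>0$, then $t'<2\delta<u_{i'}$. If $i=0$, then $t'<\delta\Theta^{-L}\le u_0$. In both cases $t_j<u_j$. ∎

Apply the lemma with a single jump of size $\sigma$ at a free time $i$. This gives
$$\sum_{l=i}^{j-1}\varphi^c(x_l)\le\varepsilon(j-i)+\log(\delta/\sigma)\qquad(i\text{ free},\ i\le j<n).\tag{3}$$

We now pass from $\gamma_l$ to $P_l$. Let $l<n$, and let $v,w\in P_l$ have norm at most $1/2$. By (G3), they are within $1$ of their projections. For $k\le n$, put $a=e^{S_k\varphi^c(x_l)-\varepsilon k}\ge\Theta^{-k}$. Iterating $k$ times and using (G1),
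$$a|\pi v-\pi w|\le2\kappa^ka+\Theta^k|v-w|.$$
Choose $k$ with $2\kappa^k\le\sigma/2$, and put $\sigma'=\sigma\Theta^{-2k}/2$. Then $|v-w|\le\sigma'$ implies $|\pi v-\pi w|\le\sigma$.

A **chain** is a sequence with $v_0=0$ and $v_{l+1}=F_{x_l}(v'_l)$, where $v'_l\in P_l$, $|v'_l-v_l|\le\sigma'$, and $v'_l=v_l$ unless $l$ is free. Every chain satisfies
$$|v_l|,\ |v'_l|\le3\delta\qquad(l<n).\tag{4}$$
Indeed, by induction, Lemma 5 applies to $\pi v_l$. The numbers $d_l=|v_l-\pi v_l|$ satisfy $d_{l+1}\le\kappa(d_l+2\sigma)$. Hence $d_l\le2\sigma/(1-\kappa)\le\delta$ for large $L$, and (4) follows.

For a free time $j$, let $W(x,j)\subset M$ be the set of the points $\exp_{x_j}v_j$, over all chains. It contains $x_j$. Fix $\sigma''>0$ with $4\sigma''\le\sigma'$ and $\delta-8\sigma''\ge\kappa\delta$.

**Lemma 6.** *Let $i<j$ be free times. Let $D$ be a $u$-disc of radius $\delta$ whose center is within $\sigma''$ of a point of $W(x,i)$. Then a subset of $D$ is mapped by $f^{j-i}$ onto a $u$-disc of radius $\delta$ centered in $W(x,j)$, and its orbits stay within $20\delta$ of $x_i,\dots,x_j$.*

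*Proof.* Let $v_i$ be the chain point near the center of $D$. By (G2)–(G4), $D$ meets $P_i$ at a point $v'_i$ that is within $4\sigma''$ of both $v_i$ and the center, in the chart. Continue the chain by jumping to $v'_i$, with no further jumps. By (4), the continuation is a true orbit, and at time $j$ it lies in $W(x,j)$.

The disc $D$ contains a $u$-disc of radius $\kappa\delta$ centered at $v'_i$. Apply (G5) along this orbit, keeping radius $\delta$ at each step. ∎

### 5.4 The decomposition

Fix a finite partition of $M$ into sets of diameter less than $\sigma''$. The **type** of a free time $j$ of $x$ is the collection of cells that meet $W(x,j)$. The number of types is at most a constant $Q$ independent of $x$ and $n$. If $(x,j)$ and $(x',j')$ have the same type, every point of $W(x',j')$ is within $\sigma''$ of a point of $W(x,j)$.

Fix $j_0\ge1$ such that $f^{j_0}(X)$ lies within $\sigma''/2$ of $\Lambda$. Let $a_1$ be the first free time $\ge j_0$, and let $b_1$ be the last free time of the same type. Let $a_2$ be the next free time after $b_1$, and continue in this way. We obtain **loops** $[a_p,b_p]$ for $1\le p\le q$. Their types are distinct, so $0\le q\le Q$.

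The remaining components of $[j_0,n-1]$ are called **gaps**. They contain no free time, so they are covered by long wide intervals. A minimal such cover has multiplicity at most two, and thus has at most $2n/L$ members. No member contains a free time. Trimming the members on the left, we partition the gaps into at most $2n/L$ wide intervals.

The **pattern** of $x$ is this partition into wide intervals and loops, together with the types of the loops. By the binomial estimate, there are at most $e^{\varepsilon n}$ patterns if $L$, and then $n$, are large.

## 6. From one time to all larger times

**Proposition 7.** *Let $m$ satisfy (Low). For small $\varepsilon$, all sufficiently small $\rho$, and all sufficiently large $n$, the following holds. Let $E\ne\emptyset$ be $(n,\rho)$-separated with $\mathsf e_n(E)\subset\mathcal B(\nu,\eta)$, and put $Z=\sum_{x\in E}w_n(x)$. Then*
$$\liminf_{T\to\infty}\frac1T\log m\{\mathsf e_T\in\mathcal B(\nu,\eta+C\varepsilon)\}\ge\frac1n\log Z-C\varepsilon.\tag{5}$$
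*Moreover, some invariant $\nu'\in\mathcal B(\nu,\eta+C\varepsilon)$ satisfies*
$$h(\nu')-\lambda^+(\nu')\ge\frac1n\log Z-C\varepsilon.\tag{6}$$

*Proof.* Topological entropy is finite, so $|\log Z|\le Cn$ for large $n$. At the cost of a factor $e^{\varepsilon n}$, we may assume that all points of $E$ have the same pattern.

Let $D$ be any disc as in (Low). For small $\delta$, it contains a $cu$-disc of radius $2\delta$ about its center. Let $T$ be large, and put $K=\lfloor T/((1+\varepsilon)n)\rfloor$. To each $\mathbf x=(x^1,\dots,x^K)\in E^K$ we attach a point $z=z_{\mathbf x}$ in the central disc of radius $\delta/100$.

**Step 1: the wide intervals.** Go through $k=1,\dots,K$ and, for each $k$, through the wide intervals $[i,j]$ of the pattern in their natural order. Skip those with $j-i<2N$. For each of the others, apply Lemma 2(b) to the current disc with target $x^k_i$, and then apply Lemma 4 to $[i+l,j]$. Each step starts and ends with a $cu$-disc of radius $\delta/100$.

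**Step 2: the loops.** If $q=0$, take any point $z$ that follows Step 1. Otherwise, start separately with a $u$-disc of radius $\delta$ centered at $x^1_{a_1}$. For $p=1,\dots,q$:

- follow $x^1,\dots,x^K$ in turn from time $a_p$ to time $b_p$, doing nothing if $a_p=b_p$;
- if $p<q$, follow $x^1$ from $b_p$ to $a_{p+1}$. Call this passage a *bridge*.

The types agree at every junction. So Lemma 6 gives a true orbit, starting at some $y\in X$, that follows this whole itinerary within $20\delta$. Apply Lemma 2(a), with target $y$, to the last disc of Step 1. This gives a point $z$ that follows Step 1 and then all but at most $N$ initial steps of the orbit of $y$.

**Step 3: bookkeeping.** Call a pair $(k,j)$ *used* if $z$ follows $x^k_j$ in one of the wide intervals or loops above. Right endpoints and bridges are not counted. Distinct used pairs correspond to distinct times $t$, and $\operatorname{dist}(f^tz,x^k_j)\le21\delta$.

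The number of unused pairs, and the time spent in connections and bridges, are respectively at most
$$K(4Nn/L+Q+j_0)+N\qquad\text{and}\qquad 2NKn/L+N+n.$$
Fix a finite partition $\mathcal A$ of $X$ of diameter less than $\rho$. Choose $L$ so large that, for large $n$ and $K$, both numbers are at most $\varepsilon Kn/(1+\log\#\mathcal A)$. The itinerary then fits in $[0,T)$, and at most $3\varepsilon T$ times correspond to no used pair. Hence
$$\mathsf e_T\big(B(z,T,\delta)\big)\subset\mathcal B(\nu,\eta+C\varepsilon),\qquad S_T\varphi^u(z)\le\sum_kS_n\varphi^u(x^k)+C\varepsilon T.\tag{7}$$

The *timing* of $\mathbf x$ is the list of the integers supplied by Lemma 2. For large $L$, there are at most $(N+1)^{4Kn/L+2}\le e^{\varepsilon T}$ timings. All our requirements on $L$ depend only on $\varepsilon,\rho,N$.

Suppose two tuples have the same timing and their balls $B(z_{\mathbf x},T,\delta)$ intersect. Then the tuples are $44\delta$-close at every used pair. If they also visit the same cells of $\mathcal A$ at the unused pairs, they are equal, because $E$ is separated. Therefore
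$$\text{each point lies in }B(z_{\mathbf x},T,\delta)\text{ for at most }e^{2\varepsilon T}\text{ tuples }\mathbf x.\tag{8}$$

**Step 4: center sums.** A *block* is the part of the itinerary devoted to one gap or one loop of one $x^k$. It occupies at most $2n$ consecutive times. Put $c_0=\sup|\varphi^c|$.

By (3), the sum of $\varphi^c(x^k_j)$ over a loop, or over a gap that follows a loop, is at most
$$\varepsilon\cdot(\text{its length})+\log(\delta/\sigma)+2c_0.$$
Over the initial gap, the sum is at most $G_n(x^k)+j_0c_0$. All these bounds are nonnegative, and each $x^k$ has at most $2Q+1$ blocks.

Define numbers $\beta_t\ge0$ as follows. At the first time of each nonempty block, put the above bound, plus $c_0$ for each unused pair of that gap or loop. Then add $\varepsilon$ at every time that corresponds to a used pair, and add $c_0$ at every other time. For large $n$,
$$\sum_{t<T}\beta_t\le\sum_kG_n(x^k)+C\varepsilon T.\tag{9}$$
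An interval $[t,t')\subset[0,T)$ cuts at most two blocks, so
$$\sum_{s=t}^{t'-1}\varphi^c(f^sz)\le\sum_{s=t}^{t'-1}\beta_s+4nc_0.\tag{10}$$

**Step 5: conclusion.** By (7), (9) and (10), for large $T$,
$$w_T(z_{\mathbf x})\ge e^{-C\varepsilon T}\prod_kw_n(x^k).$$
Together with Lemma 1(c), (7) and (8), this gives
$$\operatorname{Leb}_D\{\mathsf e_T\in\mathcal B(\nu,\eta+C\varepsilon)\}\ge C_\varepsilon^{-1}\delta^de^{-C\varepsilon T}Z^K,$$
uniformly in $D$. Now (Low) gives (5).

For (6), put $\ell=\lceil n/\varepsilon\rceil$ and
$$\psi_\ell=\varphi^u+\ell^{-1}\max\{S_\ell\varphi^c,0\}.$$
The center exponent is the conditional expectation of $S_\ell\varphi^c/\ell$ on the invariant sets. So Jensen's inequality gives $\lambda^+(\nu')\le\int\psi_\ell\,d\nu'$ for every invariant $\nu'$. Summing (10) over the windows of length $\ell$, and using (7) and (9), we get for large $T$
$$e^{-S_T\psi_\ell(z_{\mathbf x})}\ge e^{-C\varepsilon T}\prod_kw_n(x^k).$$

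Select a $(T,\delta)$-separated family of points $z_{\mathbf x}$ greedily, in decreasing order of the weight $\prod_kw_n(x^k)$. By (8), it carries weight at least $e^{-2\varepsilon T}Z^K$. Apply (2) with potential $-\psi_\ell$ and a closed ball about $\nu$. After enlarging $C$, this gives (6). ∎

**Lemma 8.** *Fix an integer $R$. For $1\le i\le R$, let $E_i,\nu_i,Z_i$ be as in Proposition 7, with a common $n$ and $\eta$. Then (5) holds with $\nu=\frac1R\sum\nu_i$ and $\log Z=\frac1R\sum\log Z_i$ in either of the following cases:*

*(α) every point of every $E_i$ has a wide interval $[0,j]$ with $j\ge n-n/L$;*

*(β) the hypothesis of Theorem B(c) holds.*

*Proof.* Use tuples with $\lfloor K/R\rfloor$ entries from each $E_i$.

In case (α), use only the interval $[0,j]$ of each entry, and omit Step 2. The center sum over this interval is at most $G_n$. The at most $n/L$ remaining indices are within the allowance of Step 3.

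In case (β), we first claim that the following holds for some large $k$: for every $u$-disc of radius $\delta/2$, its iterates at the times in $[k,2k]$ come within $\sigma''/2$ of each point of $\Lambda$. Otherwise, take counterexamples with $k\to\infty$. Along a subsequence, the discs of radius $\delta/2$ about the $k$-th images of their centers converge to a local strong unstable disc of a backward orbit in $\Lambda$. Its forward orbit misses a ball centered in $\Lambda$, a contradiction.

By the claim and (G5), every $u$-disc of radius $\delta$ produces, in bounded time, one of radius $\delta$ centered within $\sigma''$ of any prescribed point of $f^{j_0}(X)$. So we can join the loop itineraries of $E_1,\dots,E_R$ into a single orbit $y$, using at most $R$ extra connections of bounded length. Perform Step 1 for all entries, and then connect to $y$.

In both cases, Steps 3–5 are unchanged. ∎

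## 7. Proof of Theorem B

**The LDP.** Let $m$ satisfy (Low) and let $m'$ satisfy (Up). Take a maximal $(n,\rho)$-separated subset $E$ of $\{\mathsf e_n\in\mathcal B(\nu,\eta)\}$. Lemma 1(b) gives
$$m'\{\mathsf e_n\in\mathcal B(\nu,\eta)\}\le C_\varepsilon e^{2\varepsilon n}Z.\tag{11}$$
Combine this with (5), take the upper limit in $n$, and let $\varepsilon$ and then $\eta$ tend to $0$:
$$\lim_{\eta\to0}\liminf_T\frac1T\log m\{\mathsf e_T\in\mathcal B(\nu,\eta)\}\ \ge\ \lim_{\eta\to0}\limsup_n\frac1n\log m'\{\mathsf e_n\in\mathcal B(\nu,\eta)\}.$$
So, for all measures satisfying both conditions, the upper and lower local rates have a common value $-I(\nu)$. Since $\mathcal P$ is compact, equality of the local rates gives the full LDP with lower semicontinuous rate function $I$ [DZ, Theorem 4.1.11].

**(a)** Combining (11) with (6) in the same way gives $I\ge J$.

The function
$$\chi(\nu)=\int\varphi^ud\nu+\max\Big\{\int\varphi^cd\nu,\,0\Big\}$$
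is continuous, and is at most $\lambda^+$ on $\mathcal M$. By Lemma 3, $J\ge\chi-h$ on $\mathcal M$. For both kinds of measures in (a) we have $\chi=\lambda^+$. It remains to show $I\le\lambda^+-h$ for them.

Let $\nu$ be ergodic. By the Birkhoff and Brin–Katok theorems, for small $\rho$ and large $n$ there is a set of $\nu$-measure at least $1/2$ on which
$$\mathsf e_n(x)\in\mathcal B(\nu,\varepsilon),\qquad w_n(x)\ge e^{-n(\lambda^+(\nu)+\varepsilon)},\qquad \nu(B(x,n,\rho))\le e^{-n(h(\nu)-\varepsilon)}.$$
A maximal separated subset of this set has $Z\ge\frac12e^{n(h(\nu)-\lambda^+(\nu)-2\varepsilon)}$. Now (5) gives $I(\nu)\le\lambda^+(\nu)-h(\nu)$.

Suppose also that $\int\varphi^cd\nu>\varepsilon$. Let $j\in[0,n-1]$ maximize $S_j\varphi^c(x)-\varepsilon j$. Then $[0,j]$ is wide, and $j/n\to1$ for $\nu$-a.e. $x$. So Lemma 8(α) gives $I\le\lambda^+-h$ for finite averages of ergodic measures with positive center exponent.

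By ergodic decomposition and the law of large numbers, every invariant $\nu$ is a limit of finite averages of its ergodic components along which $\lambda^+-h$ converges to $\lambda^+(\nu)-h(\nu)$. Lower semicontinuity of $I$ completes the proof of (a).

**(b)** By Varadhan's lemma [DZ, Theorem 4.3.1], the limit exists and equals $\sup_\nu(\int\psi\,d\nu-I(\nu))$. Since $I\ge J$, this is at most the supremum in (b). That supremum can be taken over ergodic measures, so (a) gives equality.

**(c)** Let $I(\nu_1)$ and $I(\nu_2)$ be finite. The lower bound of the LDP and (11) give, for every large $n$, separated sets $E_i$ with $\mathsf e_n(E_i)\subset\mathcal B(\nu_i,\eta)$ and $\frac1n\log Z_i\ge-I(\nu_i)-C\varepsilon$. By Lemma 8(β), $I$ is midpoint convex. Being lower semicontinuous, it is convex.

Thus $I\le\lambda^+-h$ on finite averages of ergodic measures. The approximation used in (a) extends this to all of $\mathcal M$. Hence $I\le J$. ∎

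## 8. Proof of Theorem C

Let $b\in\{1/2,1/100\}$. Take a smooth function $a:\mathbb T\to[0,3-b]$, supported in $(-\frac1{20},\frac1{20})$ and equal to $3-b$ near $0$. Define
$$f(x,y)=(10x,\ g_x(y)),\qquad g_x(y)=3y-\frac{a(x)}{4\pi}\sin4\pi y.$$
We have $b\le3-a(x)\le g_x'<6$. So (PH1) holds with $E^s=0$ and $E^{cs}$ vertical. The fixed point $q=(\frac13,0)$ has center multiplier $3$, which gives (Exp).

Every open set contains a vertical segment over an iterated preimage of $\frac13$. That segment eventually wraps twice around a fiber, and so do nearby segments. An iterate of the open set therefore contains a vertical strip, and a later iterate is $\mathbb T^2$. So $f$ is topologically exact, and (Min) holds.

Scale $dy$ by a small constant. Then $\log\|Df^{-1}\|$ exceeds $-\log(3-a(x))$ by at most an arbitrarily small amount. Since
$$-\int\log(3-a)\,dx\le-\tfrac9{10}\log3+\tfrac1{10}\log100<0,$$
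(H3) holds almost everywhere. By [CV, Theorem A], there is a unique SRB measure $\mu$, and its basin has full volume.

Its conditional densities are continuous and positive, so $\mu\ge c\operatorname{Leb}$ on some ball. By exactness and invariance, $\mu\ge c'\operatorname{Leb}$ on $\mathbb T^2$.

**(i)** Take $b=1/2$. The transfer operator $\mathcal L_x$ of $g_x$ satisfies
$$\|(\mathcal L_xu)'\|_1\le(3-a(x))^{-1}\|u'\|_1+C\|u\|_1.$$
Let $u_n$ be the density of $f^n_*\operatorname{Leb}$. Then $u_{n+1}(x,\cdot)$ is the average of $\mathcal L_{x'}u_n(x',\cdot)$ over the ten preimages $x'$ of $x$. In particular, $u_n$ has integral $1$ on each fiber.

At most one of these preimages lies in the support of $a$. So $V_n=\sup_x\|\partial_yu_n(x,\cdot)\|_1$ satisfies
$$V_{n+1}\le\tfrac1{10}\big(2+\tfrac93\big)V_n+C=\tfrac12V_n+C.$$
Thus the $u_n$ are uniformly bounded. Their Cesàro averages converge weakly to $\mu$, so $\mu$ has bounded density.

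The points $p=(0,0)$ and $p'=(0,\frac12)$ are fixed, with multipliers $10$ and $\frac12$. By Theorem B(a),
$$I(\delta_p)=I(\delta_{p'})=\log10>\log5=\int\varphi\,d\delta_p-h(\delta_p).$$

We claim that $I(\frac12\delta_p+\frac12\delta_{p'})=\infty$. Consider the distance to the union of the invariant circles $y=0$ and $y=\frac12$. One step multiplies it by at most $6$, and by at most $\frac23$ on a neighborhood $V$ of $\{p,p'\}$.

Suppose $\mathsf e_n(z)$ is close to $\frac12(\delta_p+\delta_{p'})$. Then the orbit spends at most $n/100$ steps outside $V$. At every time in $[n/4,n)$, the distance is therefore at most
$$6^{n/100}(2/3)^{n/4-n/100},$$
which tends to $0$. For large $n$, the orbit stays next to a single circle throughout $[n/4,n)$. This is incompatible with giving mass close to $\frac12$ to neighborhoods of both $p$ and $p'$. The claim follows, so $I$ is not convex.

**(ii)** Take $b=1/100$, and fix a small $r>0$. Where $a=3-b$ and $|y|\le r$, we have $|g_x(y)|\le|y|/81$. Consider the rectangle
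$$x\in10^{-k}\big[\tfrac13-r10^{-n},\ \tfrac13+r10^{-n}\big],\qquad |y|\le r.$$
All but boundedly many of its first $k$ steps contract $|y|$ by a factor of at least $81$. So, for a suitable $k=n/4+O(1)$, its $k$-th image lies in
$$\{|x-\tfrac13|\le r10^{-n},\ |y|\le r3^{-n}\}.$$
On these sets, $\mathsf e_n\to\delta_q$ uniformly. Since $\mu$ is invariant and $\mu\ge c'\operatorname{Leb}$, every neighborhood $\mathcal O$ of $\delta_q$ satisfies
$$\liminf_n\frac1n\log\mu\{\mathsf e_n\in\mathcal O\}\ge-\tfrac54\log10>-\log30.$$
But $I(\delta_q)=\int\varphi\,d\delta_q-h(\delta_q)=\log30$. By semicontinuity of $I$ and $h$, both upper bounds fail for $\mu$ on a small closed ball about $\delta_q$. ∎
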